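# A short proof of the triplet criterion for almost periodic infinitely divisible processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Mohamed characterized the infinitely divisible processes with almost periodic finite-dimensional distributions, in terms of their characteristic exponents and in terms of their triplets. We give a short direct proof of the full theorem. Two explicit identities carry almost periodicity from the exponent to the triplet and back. No convergence theorem or compactness criterion for infinitely divisible laws is needed.

## 1. The theorem

A map $f$ from $\mathbb R$ to a complete metric space is *almost periodic* (a.p.) if it is continuous and, for every $\varepsilon>0$, there is an $L>0$ such that every interval of length $L$ contains a number $\tau$ with
$$\operatorname{dist}\big(f(t+\tau),f(t)\big)<\varepsilon\qquad\text{for all }t\in\mathbb R .$$
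Such a $\tau$ is an *$\varepsilon$-almost period*. Below, almost periodicity always refers to the variable $t$.

Let $\mathcal M$ be the space of finite positive Borel measures on $\mathbb R^d$ with the Prokhorov metric, which is complete and metrizes weak convergence.

Fix a continuous, compactly supported $c:\mathbb R^d\to\mathbb R$ with $c(x)=1$ for $|x|\le1$, and put $h(x)=c(x)x$. Let $(\mu_t)_{t\in\mathbb R}$ be any family of infinitely divisible laws on $\mathbb R^d$. Their exponents $\psi_t$ and triplets $(A_t,\gamma_t,\nu_t)$ are given by the Lévy–Khintchine formula: $\hat\mu_t=e^{\psi_t}$, where
$$
\psi_t(z)=i\gamma_t\cdot z-\tfrac12\,z\cdot A_tz+\int\big(e^{iz\cdot x}-1-iz\cdot h(x)\big)\,\nu_t(dx). \tag{1}
$$
Here $\gamma_t\in\mathbb R^d$, the matrix $A_t$ is symmetric and positive semidefinite, $\nu_t(\{0\})=0$, and $\int(|x|^2\wedge1)\,d\nu_t<\infty$. Put
$$
B_t=A_t+\int hh^{T}\,d\nu_t,\qquad \rho_t=(|x|^3\wedge1)\,\nu_t .
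$$

**Theorem.** *The following are equivalent.*

* **(a)** *$\mu_t$ is a.p. in $\mathcal M$.*
* **(b)** *For every $k\in\mathbb N$, the restriction of $\psi_t$ to $[-k,k]^d$ is a.p. in $C([-k,k]^d,\mathbb C)$.*
* **(c)** *$\gamma_t$, $B_t$ and $\rho_t$ are a.p. in $\mathbb R^d$, $\mathbb R^{d\times d}$ and $\mathcal M$, respectively.*

A real process $X$ is called *almost periodic stationary* if $\mu_t=\mathcal L(X_{t_1+t},\dots,X_{t_d+t})$ is a.p. for every $d$ and all $t_1,\dots,t_d$. For an infinitely divisible process, applying the Theorem to each of these families gives exactly the main result of Berger and Mohamed [1, Theorem 3.1].

### Previous work

The result is due to Berger and Mohamed, and theirs is the only proof I know of. Recent work on this class of processes [2] refers to [1] for its characterizations. The proof in [1] rests on four results:

1. the theorem describing weak convergence of infinitely divisible laws through their triplets [3, VII.2.9 and VII.2.10];
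2. the criterion for tightness of such laws in terms of their triplets [7, Exercise 12.5];
3. the closedness of this class of laws under weak limits [7, Lemma 7.8];
4. Bochner's double sequence criterion for almost periodicity.

It extracts subsequences and compares iterated and diagonal limits of triplets. It must also show that a limit of the data $(\gamma,B,\rho)$ again comes from a triplet.

### What is new

The proof below neither uses nor reproves any of these four results, and it never forms a limiting triplet. Instead, a local average of $\psi_t$ recovers $\rho_t$ through continuous operations. Then $\rho_t$ controls all of $\psi_t$ except a quadratic polynomial, whose coefficients are $\gamma_t$ and $B_t$. Continuity in $t$ needs no separate argument.

The identities used are classical. The averaging identity (5) goes back to Khintchine [4] (translated in [6]); its multivariate form appears in the uniqueness proof of [7, Theorem 8.1]. The splitting (3) is the usual one associated with the modified second characteristic [3, Section VII.2]. Step 1 takes logarithms, as [1] does, but a standard doubling inequality replaces the tightness criterion. The contribution is to show that these elementary devices suffice.

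## 2. Three textbook facts

Let $\mathcal C=C(\mathbb R^d,\mathbb C)$, and let $\|\cdot\|_k$ be the supremum norm on $[-k,k]^d$. Locally uniform convergence on $\mathcal C$ is induced by the complete metric
$$D(f,g)=\sup_{k\ge1}\ \min\big(1/k,\ \|f-g\|_k\big).$$
We have $D(f,g)\le\frac1{k+1}$ if and only if $\|f-g\|_k\le\frac1{k+1}$. So (b) says exactly that $\psi_t$ is a.p. in $\mathcal C$.

**(F1)** *An a.p. map $f$ has relatively compact range. If $\Phi$ is continuous on the closure of that range, then $\Phi\circ f$ is a.p.*

Indeed, taking an $\varepsilon$-almost period in $[-t,-t+L]$ shows that $f(t)$ lies within $\varepsilon$ of the compact set $f([0,L])$. So the range is totally bounded, its closure is compact, and $\Phi$ is uniformly continuous there. In particular, almost periodicity does not depend on which complete metric induces the topology.

**(F2)** *Linear combinations and uniform limits of a.p. maps into a Banach space are a.p.* [5, Chapter 1].

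In $\mathcal C$ we apply this on each cube $[-k,k]^d$.

**(F3) Lévy's continuity theorem.** *The Fourier transform $\lambda\mapsto\hat\lambda$ is a homeomorphism of $\mathcal M$ onto a closed subset of $\mathcal C$.*

For probability measures see [7, Proposition 2.5]. For finite measures, divide by the total mass $\hat\lambda(0)$. If the masses tend to $0$, then so do both the measures and their transforms.

Facts (F1) and (F3) give
$$
\lambda_t\text{ is a.p. in }\mathcal M\iff\hat\lambda_t\text{ is a.p. in }\mathcal C. \tag{2}
$$
Also, multiplication by a bounded continuous function $g\ge0$ is a continuous map $\mathcal M\to\mathcal M$. By (F1), it preserves almost periodicity.

## 3. Proof of the Theorem

### Step 1. (a) is equivalent to (b)

The map $\exp:\mathcal C\to\mathcal C$ is continuous, so (b) implies (a) by (F1) and (2).

For the converse, let $G$ be the set of zero-free $\varphi\in\mathcal C$ with $\varphi(0)=1$. Each $\varphi\in G$ has a unique continuous logarithm $\log\varphi$ vanishing at $0$, and $\psi_t=\log\hat\mu_t$. The map $\log:G\to\mathcal C$ is continuous. Indeed, if $\varphi_n\to\varphi$ in $G$, then on each cube $\varphi_n/\varphi\to1$ uniformly, and for large $n$ the difference $\log\varphi_n-\log\varphi$ is the principal logarithm of $\varphi_n/\varphi$ there.

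By (2) and (F1), it therefore suffices to show that every $\varphi$ in the closure of $\{\hat\mu_t:t\in\mathbb R\}$ lies in $G$. Taking real parts in (1) and using $1-\cos2u\le4(1-\cos u)$ gives
$$|\hat\mu_t(z)|\ge|\hat\mu_t(z/2)|^4 .$$
This inequality passes to $\varphi$. So $\varphi(z)=0$ would force $\varphi(z/2^n)=0$ for all $n$. That is impossible, because $\varphi$ is continuous and $\varphi(0)=1$.

### Step 2. Splitting the exponent

Define
$$
r(z,x)=e^{iz\cdot x}-1-iz\cdot h(x)+\tfrac12\big(z\cdot h(x)\big)^2,\qquad R\lambda(z)=\int r(z,x)\,\lambda(dx).
$$
The function $r(z,\cdot)$ is bounded, and Taylor's formula gives $|r(z,x)|\le|z|^3|x|^3/6$ for $|x|\le1$. Formula (1) becomes
$$
\psi_t=P_t+R\nu_t,\qquad P_t(z)=i\gamma_t\cdot z-\tfrac12\,z\cdot B_tz. \tag{3}
$$

We claim that (b) and (c) are equivalent under the assumption
$$
\rho_t\text{ is a.p.}\qquad\text{and}\qquad M:=\sup_t\int_{|x|\le1}|x|^2\,\nu_t(dx)<\infty. \tag{4}
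$$

For a finite measure $\lambda$, the function $R\lambda$ is $\hat\lambda$ plus a quadratic polynomial whose coefficients are $\lambda$-integrals of bounded continuous functions. Hence $R:\mathcal M\to\mathcal C$ is continuous by (F3).

Choose continuous functions $\chi_n:\mathbb R^d\to[0,1]$ that vanish near $0$ and equal $1$ for $|x|\ge1/n$. The measure $\chi_n\nu_t$ is $\rho_t$ multiplied by the bounded continuous function $\chi_n/(|x|^3\wedge1)$, taken to be $0$ at the origin. So $\chi_n\nu_t$ is a.p., and by (F1) so is $R(\chi_n\nu_t)$. Moreover, for all $t$,
$$
\big|R\nu_t(z)-R(\chi_n\nu_t)(z)\big|\le\frac{|z|^3}{6}\int_{|x|\le1/n}|x|^3\,\nu_t(dx)\le\frac{M|z|^3}{6n}.
$$
By (F2), $R\nu_t$ is a.p. in $\mathcal C$.

By (3) and (F2), $\psi_t$ is now a.p. if and only if $P_t$ is. Since $B_t$ is symmetric, $P_t$ corresponds to $(\gamma_t,B_t)$ under a fixed isomorphism of finite-dimensional real vector spaces. So $P_t$ is a.p. if and only if $\gamma_t$ and $B_t$ are. This proves the claim.

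### Step 3. Each of (b) and (c) implies (4)

Assume (c). Then $\rho_t$ is a.p., and $\int_{|x|\le1}|x|^2\,d\nu_t\le\operatorname{tr}B_t$, which is bounded by (F1). So (4) holds.

Assume (b). Let $U$ be uniformly distributed on $[-1,1]^d$, and set
$$
q(x)=1-\mathbb E\,e^{iU\cdot x}=1-\prod_{j=1}^d\frac{\sin x_j}{x_j}.
$$
Since $\mathbb EU=0$ and $\mathbb E\,UU^T=I/3$, formula (1) gives
$$
\psi_t(z)-\mathbb E\,\psi_t(z+U)=\tfrac16\operatorname{tr}A_t+\int e^{iz\cdot x}q(x)\,\nu_t(dx). \tag{5}
$$
Fubini's theorem applies because the integrand in (1) is $O(|x|^2\wedge1)$, locally uniformly in $z$.

The function $q$ is continuous, is positive off the origin, tends to $1$ at infinity, and satisfies $q(x)\sim|x|^2/6$ as $x\to0$. So the right side of (5) is the Fourier transform of the finite positive measure
$$\sigma_t=\tfrac16(\operatorname{tr}A_t)\,\delta_0+q\,\nu_t .$$
The left side is the image of $\psi_t$ under a continuous linear map $\mathcal C\to\mathcal C$. Hence $\sigma_t$ is a.p. by (F1) and (2).

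The same properties of $q$ show that $g=(|x|^2\wedge1)/q$, with $g(0)=6$, is bounded and continuous. Therefore
$$
\kappa_t:=g\,\sigma_t=(\operatorname{tr}A_t)\,\delta_0+(|x|^2\wedge1)\,\nu_t \tag{6}
$$
is a.p., and so is $\rho_t=(|x|\wedge1)\,\kappa_t$. Finally, $M\le\sup_t\kappa_t(\mathbb R^d)<\infty$ by (F1). So (4) holds.

Steps 2 and 3 show that (b) and (c) are equivalent. Together with Step 1, this proves the Theorem. $\qquad\blacksquare$

## 4. A by-product

Berger and Mohamed note that the weight $|x|^3\wedge1$ cannot be replaced by $|x|^2\wedge1$. They add that this can be repaired in dimension one by placing the Gaussian variance at the origin, but that a similar approach seems difficult in higher dimensions [1, Remark 3.2]. The proof above shows that, with the conditions on $\gamma_t$ and $B_t$ retained, an atom of mass $\operatorname{tr}A_t$ works in every dimension.

**Corollary.** *The Theorem remains true if $\rho_t$ is replaced in (c) by the measure $\kappa_t$ of (6).*

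*Proof.* By Step 3, (b) implies that $\kappa_t$ is a.p. Conversely, if $\kappa_t$ is a.p., then so is $\rho_t=(|x|\wedge1)\kappa_t$. $\qquad\blacksquare$

## References

[1] D. Berger and F. Mohamed, *Almost periodic stationary processes*, arXiv:2208.08240 (2022).

[2] D. Berger and M. Strobel, *Random sampling of almost periodic stochastic processes*, arXiv:2610.23669 (2026).

[3] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.

[4] A. Ya. Khintchine, *A new derivation of a formula by P. Lévy*, Bull. Moscow State Univ. 1 (1937), 1–5.

[5] B. M. Levitan and V. V. Zhikov, *Almost Periodic Functions and Differential Equations*, Cambridge University Press, 1982.

[6] F. Mainardi and S. Rogosin, *The origin of infinitely divisible distributions: from de Finetti's problem to Lévy–Khintchine formula*, Math. Methods Econ. Finance 1 (2006), 37–55; arXiv:0801.1910.

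[7] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
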